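# Greedy Matching Is Not Optimal for Never-Ending Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dynamic exchange market in which one altruistic donor starts a chain that never ends, and each donor is compatible with each patient with a small probability $p$. The greedy policy, which always executes a longest available chain, is known to achieve the optimal order $1/p$ of waiting time. We prove that it is not asymptotically optimal. As $p\to0$, agents wait at least $(1.9-o(1))/p$ under greedy matching. They wait at most $(1.85+\varepsilon)/p$ under a polynomial-time batching policy that leaves the end of each chain unexecuted. We also show that every policy waits at least $(1-o(1))/p$, which doubles the previous lower bound.

## 1 Introduction

We ask whether a kidney exchange should extend a chain as soon as it can, and as far as it can. In a never-ending chain, an altruistic donor gives to a patient, whose incompatible donor gives to another patient, and so on (Rees et al., 2009). Extending the chain at once serves the patients on it. It also thins the pool, and it leaves the chain with a donor who is compatible with nobody in that pool.

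The standard model of this trade-off is due to Anderson, Ashlagi, Gamarnik and Kanoria (2017). One patient-donor pair arrives in each period, and compatibilities are independent with probability $p$. For two-way exchanges, they show that greedy matching is optimal as $p\to0$, including the leading constant. For chains, they show that greedy matching achieves the optimal order $1/p$. This leaves open whether greedy is asymptotically optimal for chains as well.

We find that it is not. The waiting time under greedy matching is at least $(1.9-o(1))/p$, and a batching policy achieves $(1.85+\varepsilon)/p$. The batching policy runs in polynomial time, whereas greedy must solve a longest path problem. We further show that no policy beats $(1-o(1))/p$, even with full knowledge of the future. The optimal waiting time is therefore determined within a factor of $1.85$.

Greedy matching loses control over timing. Once it has exhausted the chain, it must wait for an arrival who is compatible with one particular donor. Some of these arrivals come when the pool is too thin to contain a long path, and others come long after it has become thick. Our policy stops slightly short of the end of its path. The agents it holds back are a vanishing fraction of the pool, yet they offer enough donors to restart the chain at a time of the planner's choosing.

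The main difficulty is that the agents left behind by a long path do not form an Erdős–Rényi graph. We compare both policies with static random graphs, in opposite directions. The greedy pool is stochastically sparser than an Erdős–Rényi graph. The batching pool contains a two-type random graph, in which edges between old agents are ignored. We then bound the lengths of paths in these graphs accurately enough to separate the two policies. The last step uses finitely many evaluations of exponentials and logarithms, which are listed in three tables.

### 1.1 Related literature

Earlier work falls into two groups.

The first group studies dynamic exchange with random compatibilities. Besides the results above, Anderson et al. (2017) analyze three-way cycles. Ashlagi, Burq, Jaillet and Manshadi (2019) add easy-to-match agents and study chains built by local search. Blum and Mansour (2020) are closest to us. They give linear-time chain policies with waiting time $O(1/p)$, including one with batches of more than $10/p$ arrivals, and they prove the lower bound $0.5/p$ for every policy. To our knowledge these are the best previous bounds, and they do not separate greedy from the optimum. Akbarpour, Li and Oveis Gharan (2020) show that waiting is valuable when the planner knows who is about to depart. In our setting agents are identical ex ante and never depart unmatched.

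We borrow two ideas from this group. Anderson et al. compare the pool with an Erdős–Rényi graph in their lower bound for monotone policies. Blum and Mansour restore independence by using only edges that touch the latest batch.

The second group studies sparse random graphs. Krivelevich, Lubetzky and Sudakov (2013) and Anastos and Frieze (2020) estimate the longest cycle in a random digraph of large constant mean degree. We need explicit bounds at mean degrees between $1$ and $4.5$, and for two types. We obtain them by the objective method of Aldous (1992, 2001), which builds a matching from a recursion on a limiting tree; see Enriquez, Liu, Ménard and Perchet (2024) for sparse graphs. The link between such recursions and linear programming duality is also known (Bayati, Borgs, Chayes and Zecchina, 2011). We prove the version that we use.

## 2 The compatibility graph

A pool is a directed graph. Its vertices are agents, that is, patient-donor pairs. An edge $v\to v'$ means that the donor of $v$ can give to the patient of $v'$. Let $\mathcal D(n,p)$ be the random digraph on $n$ vertices with independent edges of probability $p$. We write "whp" for "with probability tending to one as $p\to0$".

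Put $g(u)=1-e^{-u}$, with $g(\infty)=1$. For $a,b\ge0$ define
$$
D(b\,\|\,a)=\sup_{w\ge0}\{a\,g(w)-bw\}=\begin{cases}a-b-b\ln(a/b),& b<a,\\ 0,& b\ge a,\end{cases}
$$
where $D(0\|a)=a$. For a sequence $u=(u_0,\dots,u_\ell)$ of positive numbers, set $u_{\ell+1}=0$ and
$$
J_u(x)=\sum_{k=0}^{\ell}D\big(u_{k+1}\,\|\,x\,g(u_k)\big).
$$
The function $J_u$ is convex. Our first proposition limits how many agents a single chain can remove.

**Proposition 1.** *Let $x>0$, and let $u$ satisfy $x\,g(u_0)<u_0$. If $np\to x$, then whp every path in $\mathcal D(n,p)$ has at most $(J_u(x)+o(1))/p$ vertices.*

The second proposition shows that a pool of new and old agents can serve slightly more agents than have just arrived. Fix $\varepsilon\in(0,1)$ and put
$$
N=\frac1{(1-\varepsilon)p},\qquad n_1=\lceil2.5N\rceil,\qquad n_2=\lceil0.6N\rceil. \tag{1}
$$

**Proposition 2.** *Consider $n_1$ new and $n_2$ old agents. Suppose that each ordered pair containing a new agent is an edge independently with probability $p$, and that there are no other edges. A randomized polynomial-time algorithm finds whp a path with at least $2.502N$ vertices.*

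Both proofs replace a single path by a family of disjoint paths and cycles, with a large charge for each path. The best such family solves a bipartite matching problem, whose value we bound by a recursion on a tree.

## 3 Dynamic matching

### 3.1 Model

An altruistic donor $v_0$ is present at time $0$, and agent $v_t$ arrives in period $t=1,2,\dots$. Each possible directed edge is present independently with probability $p$. An edge is observed once both of its endpoints have arrived.

The last member of the chain is the *bridge*. Initially this is $v_0$. After each arrival, a *policy* may execute a path that starts at the bridge and continues through waiting agents. These agents are served, and the last of them becomes the bridge.

**Measures of performance.** Let $Q_t$ be the number of agents waiting at the end of period $t$. The total waiting time up to period $T$ is $\sum_{t\le T}Q_t$. We measure the average waiting time by
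$$
\underline W=\liminf_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E Q_t,\qquad 
\overline W=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E Q_t .
$$
A policy is *asymptotically optimal* if the ratio of its $\overline W$ to the infimum of $\overline W$ over all policies tends to $1$ as $p\to0$.

**Definition 1 (Greedy).** In each period, the *greedy* policy executes a longest path from the bridge. Ties are broken uniformly at random, or by any priority order on paths drawn independently of the graph.

Our second policy keeps a *reserve*, which is a path of waiting agents that starts at an out-neighbor of the bridge. The reserve is initially empty. Let $N,n_1,n_2$ be as in (1), and let $r=\lceil N^{2/3}\rceil$.

**Definition 2 (Reserve batching).** Time is divided into rounds of $n_1$ periods. An agent is *new* during the round of her arrival and *old* afterwards. Nothing is executed in the first round. At the end of each later round, the policy takes three steps.

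1. It applies Proposition 2 to the new agents and the $n_2$ longest-waiting old agents outside the reserve, ignoring edges between old agents. Let $P$ be the resulting path.
2. It looks for an edge from the bridge or the reserve to a new agent among the first $2r$ vertices of $P$. The round *succeeds* if such an edge exists and $P$ has at least $2.502N$ vertices. Otherwise nothing changes.
3. After a success, it forms the path that follows the reserve up to that edge and then continues along $P$. If $Q$ agents are waiting, it serves the first $\min\{\lfloor2.501N\rfloor,\;Q-n_2-r\}$ agents of this path. The next $r$ agents replace the reserve.

For small $p$ the path in step 3 is long enough. At least $n_2+r$ agents remain after every round, so step 1 is well defined.

### 3.2 Results

**Theorem 1.** *The greedy policy is not asymptotically optimal for a never-ending chain. In particular, for every $\varepsilon\le0.02$ and all sufficiently small $p$, reserve batching has a strictly shorter average waiting time.*

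The theorem follows from the next two propositions, since $1.85/0.98<1.9$.

**Proposition 3 (Greedy matching).** *Under the greedy policy, $\liminf_{p\to0}p\,\underline W\ge1.9$.*

**Proposition 4 (Reserve batching).** *Under reserve batching with parameter $\varepsilon$, $\limsup_{p\to0}p\,\overline W\le1.85/(1-\varepsilon)$.*

We also bound what any policy can gain.

**Proposition 5 (Any policy).** *For every $p$ and every policy, even one that knows all future edges, $p\,\underline W\ge1-p-2\sqrt{ep}$.*

### 3.3 Discussion of results

In this section we measure both time and pool size in units of $1/p$.

**Greedy matching.** The pool grows at rate one, and the chain restarts at rate one. Suppose that it restarts when the pool has size $x$. Greedy decisions reveal only that certain paths among the remaining agents were absent, so the pool is stochastically sparser than $\mathcal D(x/p,p)$. The restart therefore serves a nonnegligible set with probability at most $\theta(x)$, the largest root of $\theta=g(x\theta)$. When it does, Proposition 1 bounds the size of that set. A test function turns these two facts into a lower bound on the mean pool size.

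**Reserve batching.** Almost every round can serve more agents than arrived during it. The pool thus rises from about $0.6$ to about $3.1$ in each round and then falls back, for an average of $1.85$. The reserve has size $o(1)$ in these units. It nevertheless has about $r^2p\to\infty$ edges into the beginning of the next path.

**Any policy.** When the pool has size $x$, the bridge has $x/p$ possible successors, each compatible with probability $p$. If the average of $x$ is below one, the expected number of feasible service orders is exponentially small.

## 4 Final comments

Greedy matching is asymptotically optimal for two-way exchanges in this model, and we have shown that this conclusion fails for chains. A better policy uses two simple devices: regular batches, and a short unexecuted segment that keeps the chain ready to restart.

Our results have limitations. They do not determine the optimal constant, which lies between $1$ and $1.85$. The certified gap between the two policies is about $2.7\%$, and both estimates have slack. We have not quantified how small $p$ must be. Finally, Proposition 3 does not cover rules that choose among longest paths by inspecting the graph that each would leave behind.

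# Appendixes

## A Preliminaries

The function $D(b\|a)$ is continuous, jointly convex, and nondecreasing in $a$. For $a,b>0$ and $w=\max\{\ln(a/b),0\}$, its partial derivatives are $\partial_aD=g(w)$ and $\partial_bD=-w$. Also,
$$
D(ae^{-w}\|a)=a\,(1-e^{-w}-we^{-w})\qquad(0\le w\le\infty). \tag{2}
$$

### A.1 Packings

Fix an integer $K\ge1$. A *packing* is a family of vertex-disjoint directed paths and cycles. Its *value* is the number of covered vertices minus $2K$ times the number of paths. Let $\mathrm{val}_K$ be the largest value of a packing.

For edge variables $f_e\ge0$, write $\mathrm{in}_v$ and $\mathrm{out}_v$ for their sums over the edges entering and leaving $v$. Then
$$
\mathrm{val}_K=\max\Big\{\sum_v\big[y_v-K(2y_v-\mathrm{in}_v-\mathrm{out}_v)\big]\;:\;\mathrm{in}_v,\mathrm{out}_v\le y_v\le1\Big\}. \tag{3}
$$
Indeed, the integral points are the packings. In the variables $f_e$ and $1-y_v$, the feasible region is the matching polytope of a bipartite graph with two copies of each vertex. It is therefore integral, and an optimal packing can be found in polynomial time.

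Consider finitely many types $s$, with masses $\rho_s>0$ and a symmetric matrix $\kappa_{ss'}\in\{0,1\}$. In this appendix $N\to\infty$ is a free parameter. Let $G_N$ have $(\rho_s+o(1))N$ vertices of type $s$, and independent edges of probability $\kappa_{ss'}/N$. Changing one edge changes $\mathrm{val}_K$ by at most $2K$. The Efron–Stein inequality gives $\operatorname{Var}(\mathrm{val}_K)=O(N)$, so $\mathrm{val}_K=\mathbb E\,\mathrm{val}_K+o(N)$ whp.

### A.2 A recursion on the limiting tree

Let $T_s$ be the following random tree with a root of type $s$. Every vertex of type $s'$ has, for each type $s''$, independent Poisson$(\kappa_{s's''}\rho_{s''})$ numbers of out-children and in-children of type $s''$. Each edge has an independent cost $\xi$, uniform on $[0,\delta]$. We allow $\delta=0$.

We attach to each vertex a pair $(O,I)\in[-K,K]^2$ and the *messages*
$$
M^+=\min\{1+O,\,-I\},\qquad M^-=\min\{1+I,\,-O\}.
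$$
The pairs must obey the recursion
$$
O=\max\big(\{-K\}\cup\{M^+_c-\xi_c: c\text{ an out-child}\}\big),\qquad
I=\max\big(\{-K\}\cup\{M^-_c-\xi_c: c\text{ an in-child}\}\big). \tag{4}
$$
A *solution* is a family of laws for $O$ and $I$, one pair for each type, that (4) reproduces when all inputs are independent. The recursion acts continuously on a compact convex set of laws, so a solution exists by the Schauder–Tychonoff theorem.

Given a solution, Kolmogorov's extension theorem decorates $T_s$ so that (4) holds everywhere and the subtrees at the root are independent decorated trees. At the root, $O$ and $I$ are independent.

Let $I^{(2)}$ be the second largest number in the maximum defining $I$, with $-K$ listed twice. Writing $\mathbb E_s$ and $\mathbb P_s$ for the root of $T_s$, put
$$
\mathcal B=\sum_s\rho_s\,\mathbb E_s\big(1+O+I^{(2)}\big)^+ .
$$

**Lemma 1.** *For every solution,*
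$$
\mathcal B=\sum_s\int_{\mathbb R}D\big(\rho_s\mathbb P_s(M^+>t)\,\big\|\,\rho_s\mathbb P_s(O>t-1)\big)\,dt. \tag{5}
$$
*Moreover:*

*(a) if $\delta=0$, then $\limsup \mathbb E\,\mathrm{val}_K(G_N)/N\le\mathcal B$;*

*(b) if $\delta>0$, then $\liminf \mathbb E\,\mathrm{val}_K(G_N)/N\ge\mathcal B$.*

*Proof.* We have
$$
\mathbb E_s(1+O+I^{(2)})^+=\int\mathbb P_s(O>t-1)\,\mathbb P_s(I^{(2)}>-t)\,dt .
$$
Define $w\in[0,\infty]$ by $e^{-w}=\mathbb P_s(I\le-t)$. The numbers $M^-_c-\xi_c$ form a Poisson process, so $\mathbb P_s(I^{(2)}>-t)=1-e^{-w}-we^{-w}$. For almost every $t$ we also have $\mathbb P_s(M^+>t)=\mathbb P_s(O>t-1)e^{-w}$. Now (2) gives (5).

**Options and joined trees.** The *out-options* of the root are $-K$, the numbers $M_c^+-\xi_c$, and the *idle* option $-1-I$. Its *in-options* are $-K$ (listed twice), the numbers $M_c^--\xi_c$, and the idle option $-1-O$.

A *joined tree* consists of two independent decorated trees, with roots $v$ and $v'$, and an added edge $e=(v\to v')$ of cost $\xi$. Let $M_e^-$ be the message $M^-$ of $v$, and $M^+_e$ the message $M^+$ of $v'$, both computed without $e$.

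- With $v$ as root, $e$ is the out-option $M^+_e-\xi$. The best other out-option is $-M^-_e$.
- With $v'$ as root, $e$ is the in-option $M^-_e-\xi$. The best other in-option is $-M^+_e$.

By the Mecke formula for Poisson processes, a typical edge at the root looks like the edge of a joined tree. Precisely, for a bounded function $F$ of a joined tree,
$$
\sum_s\rho_s\mathbb E_s\sum_{e\text{ out}}F(e)=\sum_{s,s'}\kappa_{ss'}\rho_s\rho_{s'}\,\mathbb E_{ss'}F=\sum_s\rho_s\mathbb E_s\sum_{e\text{ in}}F(e). \tag{6}
$$
Here the outer sums run over edges at the root, and $\mathbb E_{ss'}$ refers to a joined tree with root types $s,s'$.

**Passing to the finite graph.** The *shape* of a tree records its edges and types only. Take a bounded variable attached to the root, or to the edge of a joined tree. Its conditional expectation given the first $R$ generations of the shape is a function of a finite neighborhood. Evaluate this function at each vertex or edge of $G_N$, using $0$ where the neighborhood is not a tree.

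Neighborhoods in $G_N$ converge in law to those of the trees, and degrees have bounded second moments. Let $N\to\infty$ and then $R\to\infty$. By martingale convergence, the expected sums used below, divided by $N$, converge to their tree counterparts, with each variable replaced by its conditional expectation given the whole shape. Given the shape, the subtrees at the root are decorated independently. These conditional expectations are therefore the same in $T_s$ and in a joined tree of the same shape.

**Part (a).** For any numbers $\alpha_v,\beta_v\ge-K$, summing along the paths and cycles of a packing gives
$$
\mathrm{val}_K\le\sum_v(1+\alpha_v+\beta_v)^++\sum_{v\to v'}(-\alpha_v-\beta_{v'})^+ . \tag{7}
$$
On the tree, let $\alpha$ be the largest out-option of the root and $\beta$ its second largest in-option. Both are at least $-K$.

If $1+O+I\ge0$, then $\alpha=O$ and $\beta=\max\{I^{(2)},-1-O\}$. Otherwise $\alpha=-1-I$ and $\beta=I$. In both cases
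$$
1+\alpha+\beta=(1+O+I^{(2)})^+ .
$$
In a joined tree, $\alpha_v=\max\{M^+_e,-M^-_e\}$ and $\beta_{v'}\ge\min\{M^-_e,-M^+_e\}$. Hence $\alpha_v+\beta_{v'}\ge0$.

These linear relations survive conditional expectation. Transfer $\alpha$ and $\beta$ to $G_N$ and apply (7). After division by $N$, the expectation of the first sum tends to $\mathcal B$, and that of the second tends to $0$.

**Part (b).** Let the root take its largest out-option and its largest in-option. The costs have no atoms and $2K\ne1$, so there are almost surely no ties, apart from the duplicate $-K$. The root is idle on both sides if $1+O+I<0$, and on neither side otherwise. Let $y$ indicate that it is not idle.

In a joined tree, each endpoint takes $e$ exactly when $M^+_e+M^-_e>\xi$. Let $f_e$ indicate this event. At the root, $\mathrm{in},\mathrm{out}\le y\le1$, and $2y-\mathrm{in}-\mathrm{out}$ counts the sides on which it takes $-K$.

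If $y=0$, then $(1+O+I^{(2)})^+=0$. If $y=1$, this quantity equals $1+O+\max\{I^{(2)},-1-O\}$. Here $O$ is either $-K$, or $M^+_e-\xi_e$ for the out-edge taken. The maximum is either $-K$, or $-M^+_e$ for the in-edge taken. Thus
$$
(1+O+I^{(2)})^+\le y-K(2y-\mathrm{in}-\mathrm{out})+\sum_{e\text{ out}}f_eM^+_e-\sum_{e\text{ in}}f_eM^+_e .
$$
By (6), the last two sums cancel in the weighted expectation. Therefore
$$
\mathcal B\le\sum_s\rho_s\mathbb E_s\big[y-K(2y-\mathrm{in}-\mathrm{out})\big].
$$

Transfer $y$ and $f$ to $G_N$. The constraints of (3) are linear and hold on the tree, so the expected total violation, divided by $N$, tends to zero. We restore feasibility by lowering the $f_e$ by at most this violation in total. The objective falls by at most $2K$ times as much. Part (b) now follows from (3). ∎

## B Proofs from Section 2

### B.1 Proof of Proposition 1

Write $C(a,b)=D(b\|xg(a))$. The iterates of $a\mapsto xg(a)$, started from $\infty$, eventually fall below $u_0$, because $xg(u_0)<u_0$. Prefix these iterates to $u$ and pad the end with zeros. Neither operation adds any cost. So for some integer $K$ and some $A>x$, the function
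$$
\Phi(z)=\sum_{k=0}^{2K}C(z_k,z_{k+1}),\qquad z\in[0,A]^{2K},\quad z_0=\infty,\quad z_{2K+1}=0,
$$
has minimum at most $J_u(x)$. Let $z$ be a minimizer with the largest sum of coordinates. We build a solution of (4) from it.

**Step 1: $z$ is nonincreasing.** We use the minimum-maximum comparison of Aubry and Le Daeron (1983). The function $C$ is submodular, since $\partial_aD(b\|a)$ is nonincreasing in $b$. Put $z_k^+=\max\{z_k,z_{k+1}\}$ and $z_k^-=\min\{z_{k-1},z_k\}$ for $1\le k\le2K$, with the same boundary values as $z$. For $0\le k<2K$,
$$
C(z^+_k,z^+_{k+1})+C(z^-_{k+1},z^-_{k+2})\le C(z_k,z_{k+1})+C(z_{k+1},z_{k+2}).
$$
Since $z^+_{2K}=z_{2K}$ and $z^-_1=z_1$, summing gives $\Phi(z^+)+\Phi(z^-)\le2\Phi(z)$. Thus $z^+$ is a minimizer, and our choice of $z$ forces $z^+=z$.

**Step 2: first-order conditions.** Suppose that $z_k$ is the first zero coordinate, with $k\le2K$. Raising it to $\eta$ changes $\Phi$ by $\eta\ln\eta+O(\eta)$, which is negative for small $\eta$. So $z_1,\dots,z_{2K}$ are positive.

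Put $w_k=\max\{\ln(xg(z_k)/z_{k+1}),0\}$, with $w_{2K}=\infty$. Then
$$
\partial\Phi/\partial z_k=-w_{k-1}+xe^{-z_k}g(w_k).
$$
This derivative is at most zero, because $z_k$ can be lowered. By backward induction every $w_k$ is positive. Hence $z_k<x<A$, and the derivative vanishes. We obtain
$$
z_{k+1}=x\,g(z_k)e^{-w_k}\quad(0\le k\le2K),\qquad w_{k-1}=x\,g(w_k)e^{-z_k}\quad(1\le k\le2K). \tag{8}
$$
The second equation, Step 1 and another backward induction show that $w_k$ is nondecreasing in $k$.

**Step 3: the solution.** Take one type of mass $x$, and $\delta=0$. Define laws on $\{-K,\dots,K\}$ by
$$
\mathbb P(O\ge k-K)=g(z_k),\qquad \mathbb P(I\ge K-k)=g(w_k)\qquad(0\le k\le2K).
$$
For independent $O$ and $I$, the equations (8) say that
$$
x\,\mathbb P(M^+\ge k+1-K)=z_{k+1},\qquad x\,\mathbb P(M^-\ge K-k+1)=w_{k-1}.
$$
So these laws solve (4). The integrand of (5) equals $C(z_k,z_{k+1})$ on $[k-K,k+1-K)$ and vanishes elsewhere. Thus $\mathcal B=\Phi(z)\le J_u(x)$.

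Every path has at most $\mathrm{val}_K+2K$ vertices. Lemma 1(a) with $N=1/p$, together with concentration, completes the proof. ∎

### B.2 A lower bound for the two-type graph

**Lemma 2.** *Let $\rho_1=2.5$, $\rho_2=0.6$, $\kappa_{11}=\kappa_{12}=1$ and $\kappa_{22}=0$. For every fixed $K$, whp $\mathrm{val}_K(G_N)\ge2.503N$.*

*Proof.* Put $\Gamma(w)=2.5\,g(w)+0.6\,g(0.75w)$. Define
$$
V(\sigma)=\min_{1\le j\le13}(w_j\sigma+c_j)
$$
using Table 1. This function is concave and nondecreasing, with breakpoints $\sigma_1,\dots,\sigma_{12}$. It satisfies $V(0)=0$, and $V(\sigma)=2.506$ for $\sigma\ge2.6$.

**Table 1.** The last three columns are rounded down.

| $j$ | $w_j$ | $c_j$ | $\sigma_j$ | $V(\sigma_j)$ | $\Gamma(w_j)$ | $g(\sigma_j)$ | $\min_i\{g(\sigma_j)\Gamma(w_i)+c_i\}$ |
|---|---|---|---|---|---|---|---|
| 1 | 2.7 | 0 | 0.11 | 0.297 | 2.85278 | 0.10416 | 0.2971 |
| 2 | 2.4 | 0.033 | 0.23 | 0.585 | 2.77402 | 0.20546 | 0.5861 |
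| 3 | 2.1 | 0.102 | 0.39 | 0.921 | 2.66965 | 0.32294 | 0.9212 |
| 4 | 1.8 | 0.219 | 0.53 | 1.173 | 2.53120 | 0.41139 | 1.1736 |
| 5 | 1.5 | 0.378 | 0.71 | 1.443 | 2.34738 | 0.50835 | 1.4431 |
| 6 | 1.2 | 0.591 | 0.97 | 1.755 | 2.10307 | 0.62091 | 1.7554 |
| 7 | 0.9 | 0.882 | 1.24 | 1.998 | 1.77808 | 0.71061 | 1.9990 |
| 8 | 0.7 | 1.130 | 1.45 | 2.145 | 1.50360 | 0.76542 | 2.1454 |
| 9 | 0.55 | 1.3475 | 1.71 | 2.288 | 1.26042 | 0.81913 | 2.2887 |
| 10 | 0.4 | 1.604 | 2.04 | 2.420 | 0.97970 | 0.86997 | 2.4201 |
| 11 | 0.25 | 1.910 | 2.24 | 2.470 | 0.65558 | 0.89354 | 2.4701 |
| 12 | 0.1 | 2.246 | 2.60 | 2.506 | 0.28126 | 0.92572 | 2.5063 |
| 13 | 0 | 2.506 | | | 0 | | |

We first claim that
$$
V(\sigma)\le g(\sigma)\Gamma(w_j)+c_j\qquad\text{for all }\sigma\ge0\text{ and all }j. \tag{9}
$$
The right side is concave and nondecreasing in $\sigma$. It therefore suffices to check $\sigma=0$, which is immediate, and the breakpoints, which the last column of the table covers.

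Next, for $a\ge0$, $0\le b\le0.6$ and $w\ge0$,
$$
2.5\,g(a+b)\,g(w)+0.6\,g(a)\,g(0.75w)\ge g(a+0.75b)\,\Gamma(w). \tag{10}
$$
Since $g(0.75w)\le g(w)$, the difference of the two sides is at least
$$
e^{-a}g(w)\,\big[2.5\,g(b)-3.1\,g(0.75b)\big].
$$
The bracket vanishes at $b=0$, and it first increases and then decreases. At $b=0.6$ it exceeds $1.127-1.124>0$. This proves (10).

Now take any solution of (4) with $\delta=0.001$. Put
$$
z_s(t)=\rho_s\mathbb P_s(M^+>t),\qquad \sigma(t)=z_1(t)+0.75\,z_2(t),\qquad t'=t-1+\delta .
$$
Since costs are at most $\delta$, the recursion gives
$$
\mathbb P_1(O>t-1)\ge g\big(z_1(t')+z_2(t')\big),\qquad \mathbb P_2(O>t-1)\ge g\big(z_1(t')\big).
$$

For each $t$, choose $j$ with $V(\sigma(t))=w_j\sigma(t)+c_j$. In the supremum defining $D$, use $w_j$ for type 1 and $0.75w_j$ for type 2. By (10) and then (9), the sum of the two integrands in (5) is at least
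$$
g(\sigma(t'))\,\Gamma(w_j)-w_j\sigma(t)\;\ge\;V(\sigma(t'))-V(\sigma(t)).
$$
We have $\sigma(t)=2.95$ for $t<-K$ and $\sigma(t)=0$ for $t\ge K$. Integrating gives $\mathcal B\ge(1-\delta)\cdot2.506>2.503$. Apply Lemma 1(b) and concentration. ∎

### B.3 Proof of Proposition 2

Let $j$ be a large integer, depending only on $\varepsilon$, and let $K=j^6$. Mark each edge *primary* independently with probability $1-\varepsilon$. The primary edges form the graph $G_N$ of Lemma 2. Given this graph, each ordered pair containing a new agent is an edge independently with probability at least $\varepsilon p$.

Compute an optimal packing of the primary graph. Whp its value is at least $2.503N$, so it covers that many vertices and has at most $2N/K$ paths. It has at most $3.2N/K$ cycles longer than $K$. The primary graph has $O(1)$ cycles of length at most $K$ in expectation. Hence whp the packing has at most $6N/K$ components.

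Cut the components into paths of exactly $j^3$ vertices, called *segments*, and discard the remainders. At most $6N/j^3$ vertices are lost, so there are $n\ge2N/j^3$ segments.

Draw an arc from one segment to another if some edge goes from the last $2j^2$ vertices of the former to the first $2j^2$ vertices of the latter. No two old agents are consecutive in a segment, so at least $2j^4$ pairs are available for each arc. Given the primary graph, the arcs are independent. For small $p$, each has probability at least $\pi=\varepsilon pj^4$. Note that $n\pi\ge2\varepsilon j$.

The probability that some two disjoint sets of at least $nj^{-1/3}$ segments have no arc from the first to the second is at most
$$
4^n\exp(-\pi n^2j^{-2/3})\le\exp\big(n(\ln4-2\varepsilon j^{1/3})\big).
$$
This tends to zero if $j$ is large.

We now use the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov (2012). At some moment of the search, the finished and the unvisited segments are equally many. No arc goes from a finished segment to an unvisited one. So whp the stack, which is a path, contains at least $n(1-2j^{-1/3})$ segments at that moment.

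Following this path through the segments gives a path of agents with at least
$$
(1-2j^{-1/3})(1-4/j)(2.503-6/j^3)\,N
$$
vertices. This exceeds $2.502N$ for large $j$. All steps take polynomial time. ∎

## C Analysis of Greedy Matching

We first compare the pool with a random graph, then construct a test function, and finally prove Proposition 3.

### C.1 Comparison with a random graph

Uniform tie-breaking can be implemented by drawing a random priority order on paths in each period. So in every case greedy executes the first available path in an order that ranks longer paths first and is independent of the graph. Let $\mathcal F_t$ record these orders and the executed paths up to period $t$. It does not record the rest of the graph.

Let $Y_t$ be the number of agents served in period $t$. Let $\Lambda_n$ be the number of vertices on a longest path from a fixed vertex of $\mathcal D(n,p)$.

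**Lemma 3.** *Let $n=Q_{t-1}+1$. For every nondecreasing function $F$ with $F(0)=0$,*
$$
\mathbb E[F(Y_t)\mid\mathcal F_{t-1}]\le p\,\mathbb E F(\Lambda_n).
$$

*Proof.* Fix the priority orders and a history of executed paths up to period $t-1$. Let $\mathcal E$ be the set of ordered pairs of agents who are still waiting after this history.

The history occurs exactly when each executed path is present and every path of higher priority in the same period is absent. No executed path uses a pair in $\mathcal E$. So once all other edges are fixed, the history is a decreasing event in the edges of $\mathcal E$. The inequality of Harris (1960) states that increasing and decreasing functions of independent variables are nonpositively correlated. Hence, given $\mathcal F_{t-1}$, the graph on the waiting agents and $v_t$ is stochastically dominated by $\mathcal D(n,p)$.

The bridge has no edge to an agent who was already waiting, since otherwise the previous path was not longest. Thus $Y_t=0$ unless the bridge has an edge to $v_t$. This happens with probability $p$, independently of the graph above. In that case $Y_t$ is the number of vertices on a longest path from $v_t$, which is increasing in the edges. ∎

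### C.2 A test function

Recall that $\theta(x)$ is the largest root of $\theta=g(x\theta)$. It is the survival probability of a Poisson$(x)$ branching process, and it vanishes for $x\le1$.

Consider the grid
$$
1,\ 1.25,\ 1.5,\ 1.75,\ 2,\ 2.25,\ 2.5,\ 3,\ 3.5,\ 4.5 .
$$
We call the intervals between consecutive grid points *cells*. Each sequence in Table 2 satisfies $xg(u_0)<u_0$ throughout its range.

**Table 2.** Sequences for Proposition 1. The values of $J_u$ are rounded up.

| Range of $x$ | Sequence $u$ | $J_u$ at the grid points in the range |
|---|---|---|
| $[1,1.5]$ | .88, .8, .7, .58, .45, .32, .21, .13, .075, .04, .02, .01 | 0.059, 0.164, 0.351 |
| $[1.5,2]$ | 1.6, 1.47, 1.32, 1.13, .9, .65, .42, .24, .125, .06, .028, .012 | 0.396, 0.660, 1.019 |
| $[2,2.5]$ | 2.24, 2.08, 1.82, 1.38, .8, .34, .12, .04, .013 | 1.039, 1.375, 1.771 |
| $[2.5,3]$ | 2.83, 2.65, 2.35, 1.62, .45, .1, .02 | 1.788, 2.522 |
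| $[3,3.5]$ | 3.39, 3.1, 2.3, .3, .04 | 2.537, 3.219 |
| $[3.5,4.5]$ | 4.5, 4.1, 3.3, .13, .01 | 3.235, 4.463 |

Define $\bar\theta$, $\bar J$ and $h'$ on $[1,4.5]$ by linear interpolation in Table 3. Set $h'(x)=1.91-x$ on $[0,1]$ and $h'(x)=1$ for $x\ge4.5$. Let $h(x)=\int_0^xh'$ and
$$
H(x)=h(x)-h\big(x-\bar J(x)\big).
$$
The function $h$ is increasing, $h(x)\le1.91x$, and $h'$ is $1$-Lipschitz.

**Table 3.** The two columns involving $H$ are rounded up.

| $x$ | $\bar\theta$ | $\bar J$ | $h'$ | $h$ | $H$ | $\bar\theta\,(H+0.008)$ | $x+h'-1.9$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.04 | 0.06 | 0.91 | 1.41 | 0.0564 | 0.003 | 0.01 |
| 1.25 | 0.40 | 0.165 | 0.71 | 1.6125 | 0.1281 | 0.055 | 0.06 |
| 1.5 | 0.60 | 0.40 | 0.58 | 1.77375 | 0.2768 | 0.171 | 0.18 |
| 1.75 | 0.722 | 0.665 | 0.47 | 1.905 | 0.4206 | 0.310 | 0.32 |
| 2 | 0.803 | 1.04 | 0.43 | 2.0175 | 0.6447 | 0.525 | 0.53 |
| 2.25 | 0.858 | 1.38 | 0.38 | 2.11875 | 0.8355 | 0.724 | 0.73 |
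| 2.5 | 0.90 | 1.79 | 0.42 | 2.21875 | 1.1147 | 1.011 | 1.02 |
| 3 | 0.946 | 2.54 | 0.50 | 2.44875 | 1.6760 | 1.594 | 1.60 |
| 3.5 | 0.97 | 3.24 | 0.61 | 2.72625 | 2.2635 | 2.204 | 2.21 |
| 4.5 | 1 | 4.5 | 1 | 3.53125 | 3.5313 | 3.540 | 3.60 |

Each $J_u$ is convex and is at most $\bar J$ at the grid points of its range. Hence $J_u\le\bar J$ on the whole range.

**Lemma 4.** *For $1\le x\le4.5$, we have $\theta(x)H(x)\le x+h'(x)-1.9$.*

*Proof.* The function $\theta$ is concave on $[1,\infty)$, since its inverse $-\ln(1-\theta)/\theta$ is convex and increasing. Its derivative is $\theta(1-\theta)/(1-x(1-\theta))$. At the midpoints of the nine cells, $(\theta,\theta')$ equals, to the digits shown,
$$
(.2137,1.456),\ (.4907,.834),\ (.6551,.514),\ (.7591,.334),\ (.8278,.225),
$$
$$
(.8748,.156),\ (.9204,.094),\ (.9551,.050),\ (.9802,.021).
$$
Each of these tangent lines lies below $\bar\theta$ at both ends of its cell. Thus $\theta\le\bar\theta$.

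On a cell, $x-\bar J(x)$ is linear with values in $[0,1.1]$, where $h$ is concave. So $-h(x-\bar J(x))$ is convex there. The function $h$ is convex on the three cells longer than $1/4$. On the other cells $h''\ge-1$, so $h$ exceeds its chord by at most $1/128<0.008$. Consequently $H\le\bar H+0.008$, where $\bar H$ is the linear interpolation of the grid values of $H$.

On each cell, $\bar\theta$ and $\bar H+0.008$ are nonnegative increasing linear functions. Their product is therefore convex, while $x+h'(x)-1.9$ is linear. It suffices to compare the two at the grid points, which the last two columns of Table 3 do. ∎

**Lemma 5.** *As $p\to0$, uniformly over $n\ge1$ and with $x=np$,*
$$
\mathbb E\big[h(x)-h(x-p\Lambda_n)\big]\le x+h'(x)-1.9+o(1).
$$

*Proof.* For $x\ge4.5$ the left side is at most $h(x)$, and $x+h'(x)-h(x)=5.5-3.53125>1.9$.

For the remaining values, by compactness it suffices to consider sequences with $np\to x\in[0,4.5]$. The exploration from a fixed vertex is dominated by a branching process with Binomial$(n,p)$ offspring. Hence, for every $\eta>0$,
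$$
\limsup\mathbb P(p\Lambda_n>\eta)\le\theta(x).
$$
If $x\le1$, the left side of the lemma therefore tends to $0$, while $x+h'(x)=1.91$. If $x>1$, Proposition 1 also gives $p\Lambda_n\le\bar J(x)+o(1)$ whp. The left side is then at most $\theta(x)H(x)+o(1)$, and Lemma 4 applies. ∎

### C.3 Proof of Proposition 3

Let $x=p(Q_{t-1}+1)$, so that $pQ_t=x-pY_t$. Apply Lemma 3 with $F(k)=h(x)-h(x-pk)$, and then Lemma 5:
$$
\mathbb E\big[h(pQ_t)-h(pQ_{t-1})\mid\mathcal F_{t-1}\big]\ge h(x)-h(x-p)-p\big(x+h'(x)-1.9+o(1)\big)\ge p\big(1.9-x-o(1)\big).
$$
The error term is uniform in $t$ and in the history. Summing over $t\le T$ and using $h(pQ_T)\le1.91\,pQ_T$ gives
$$
\frac pT\sum_{t\le T}\mathbb EQ_t\ge1.9-o(1)-1.91\,\frac{\mathbb EQ_T}{T}.
$$

The pool grows by at most one agent per period, so under any policy
$$
Q_T^2\le2\sum_{t\le T}Q_t. \tag{11}
$$
If $\underline W<\infty$, then (11) shows that $\mathbb EQ_T/T\to0$ along a sequence attaining $\underline W$. Hence $p\,\underline W\ge1.9-o(1)$. If $\underline W=\infty$, there is nothing to prove. ∎

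## D Analysis of Reserve Batching

*Proof of Proposition 4.* Condition on everything observed before a round. Every edge with a new endpoint is independent of this history. So Proposition 2 applies in step 1 of Definition 2, and whp $P$ has at least $2.502N$ vertices.

No two old agents are consecutive on $P$, so at least $r$ of its first $2r$ vertices are new. The bridge and the reserve were excluded from step 1, so their edges to new agents are independent of $P$. If the reserve has $r$ members, the search in step 2 fails with probability at most $(1-p)^{r^2}=o(1)$.

After the first success the reserve always has $r$ members. From then on, each round fails with conditional probability at most some $\eta=\eta(p)\to0$. Before the first success, each round after the first succeeds with conditional probability at least $p/2$, using an edge from the bridge. The index $\tau$ of the first successful round thus has finite moments of all orders.

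Let $n_2+r+Z_i$ be the pool size after round $i$, and put $\Delta=\lfloor2.501N\rfloor-n_1$. Then $0\le Z_i\le n_1i$, and
$$
Z_{i+1}=\begin{cases}(Z_i-\Delta)^+&\text{after a success},\\ Z_i+n_1&\text{after a failure}.\end{cases}
$$
Let $U(z)=z^2+\Delta z$. For $z\ge0$,
$$
U((z-\Delta)^+)\le U(z)-\Delta z,\qquad U(z+n_1)\le U(z)+2n_1z+2n_1^2 .
$$
The ratio $\Delta/n_1$ tends to a positive constant. So for small $p$, on the event $i\ge\tau$,
$$
\mathbb E\big[U(Z_{i+1})-U(Z_i)\mid\text{history}\big]\le-\tfrac12\Delta Z_i+2\eta n_1^2 .
$$

Both $\mathbb EU(Z_\tau)$ and $\mathbb E\sum_{i<\tau}Z_i$ are finite. Summing over rounds therefore gives
$$
\limsup_{k\to\infty}\frac1k\sum_{i\le k}\mathbb EZ_i\le\frac{4\eta n_1^2}{\Delta}=o(N).
$$
Between executions the pool grows by one agent per period, which adds at most $n_1/2$ to its average. Hence
$$
\overline W\le n_2+r+\frac{n_1}2+o(N)=(1.85+o(1))N=\frac{1.85+o(1)}{(1-\varepsilon)p}.\qquad∎
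$$

## E A Lower Bound for Every Policy

*Proof of Proposition 5.* Fix $T$, and consider a sequence $a=(a_1,\dots,a_S)$ of distinct indices in $\{1,\dots,T\}$. Call it *present* if $v_0\to v_{a_1}\to\dots\to v_{a_S}$ is a path. This has probability $p^S$. Put
$$
m_j=\max_{i\le j}a_i,\qquad q_j=m_j-j+1,\qquad \Xi=\sum_{a\text{ present}}\exp\Big(S-p\sum_{j\le S}q_j\Big),
$$
where the sum includes the empty sequence.

Call $j$ a *record* if $a_j=m_j$. Fix $S$, and the positions and values of the $k$ records. This determines every $q_j$. At any other position there are at most $q_j$ choices for $a_j$.

A non-record position therefore contributes a factor of at most $pq_je^{1-pq_j}\le1$ to $\mathbb E\,\Xi$. A record contributes at most $ep$. There are at most $\binom Tk^2$ choices for the records, so
$$
\mathbb E\,\Xi\le(T+1)\sum_k\binom Tk^2(ep)^k\le(T+1)\big(1+\sqrt{ep}\big)^{2T}.
$$

Now let $a$ be the order in which a policy serves agents up to period $T$. This sequence is present, and $S=T-Q_T$. The $j$-th service cannot occur before period $m_j$. Hence $Q_t\ge\#\{j\le S:\ j\le t<m_j\}$, and summing over $t$ gives
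$$
\sum_{j\le S}q_j\le T+\sum_{t\le T}Q_t .
$$
It follows that $T-Q_T-pT-p\sum_{t\le T}Q_t\le\ln\Xi$. By Jensen's inequality,
$$
\frac pT\sum_{t\le T}\mathbb EQ_t\ge1-p-2\sqrt{ep}-\frac{\mathbb EQ_T+\ln(T+1)}{T}.
$$
If $\underline W<\infty$, then by (11) the last term vanishes along a sequence attaining $\underline W$. The argument does not use what the policy knows. ∎

## References

Akbarpour, M., S. Li and S. Oveis Gharan (2020). Thickness and information in dynamic matching markets. *Journal of Political Economy* 128.

Aldous, D. (1992). Asymptotics in the random assignment problem. *Probability Theory and Related Fields* 93.

Aldous, D. (2001). The $\zeta(2)$ limit in the random assignment problem. *Random Structures & Algorithms* 18.

Anastos, M. and A. Frieze (2020). A scaling limit for the length of the longest cycle in a sparse random digraph. arXiv:2001.06481.

Anderson, R., I. Ashlagi, D. Gamarnik and Y. Kanoria (2017). Efficient dynamic barter exchange. *Operations Research* 65, 1446–1459.

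Ashlagi, I., M. Burq, P. Jaillet and V. Manshadi (2019). On matching and thickness in heterogeneous dynamic markets. *Operations Research* 67. arXiv:1606.03626.

Aubry, S. and P. Y. Le Daeron (1983). The discrete Frenkel–Kontorova model and its extensions I. *Physica D* 8.

Bayati, M., C. Borgs, J. Chayes and R. Zecchina (2011). Belief propagation for weighted $b$-matchings on arbitrary graphs and its relation to linear programs with integer solutions. *SIAM Journal on Discrete Mathematics* 25.

Ben-Eliezer, I., M. Krivelevich and B. Sudakov (2012). The size Ramsey number of a directed path. *Journal of Combinatorial Theory, Series B* 102.

Blum, A. and Y. Mansour (2020). Kidney exchange and endless paths: On the optimal use of an altruistic donor. arXiv:2010.01645.

Enriquez, N., M. Liu, L. Ménard and V. Perchet (2024). Optimal unimodular matchings. arXiv:2407.03141.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56.

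Krivelevich, M., E. Lubetzky and B. Sudakov (2013). Longest cycles in sparse random digraphs. *Random Structures & Algorithms* 43. arXiv:1102.3147.

Rees, M. A., et al. (2009). A nonsimultaneous, extended, altruistic-donor chain. *New England Journal of Medicine* 360.
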